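# Conditional regularity estimates for the relativistic Boltzmann equation without angular cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially inhomogeneous relativistic Boltzmann equation without angular cutoff, far from equilibrium. For hard and moderately soft interactions we prove a priori bounds on all derivatives of a solution, with rapid decay in momentum, as long as its energy and entropy densities are bounded and its mass density stays away from zero. This is the relativistic counterpart of the conditional regularity theorem of Imbert and Silvestre. When the cross section grows with the relative momentum, the estimates are interior in space and time and need no initial or boundary data. The proof extends a representation that Jang and Strain derived for the frequency multiplier to an arbitrary background distribution.

**Contents.** 1. Introduction. 2. Pointwise upper bound estimates. 3. Hölder estimates. 4. Higher order estimates. Appendix A. Derivation of the representations.

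## 1. Introduction

A dilute gas whose particles move at nearly the speed of light is described by the relativistic Boltzmann equation, which goes back to Lichnerowicz and Marrot. With the rest mass and the speed of light equal to one, it reads
$$p^0\partial_tf+p\cdot\nabla_xf=\mathcal C(f,f),\qquad p^0=\sqrt{1+|p|^2}.\tag{1.1}$$
Here $f=f(t,x,p)\ge0$ with $x,p\in\mathbb R^3$, and $\mathcal C$ is the collision operator (1.3). For long-range interactions its kernel is not integrable at small angles, and it acts as a fractional diffusion in $p$.

### 1.1. Motivation

The fluid limits of kinetic equations form singularities. A basic question for large solutions is therefore whether every singularity of $f$ must be visible in the macroscopic densities. For the Newtonian equation without cutoff, Imbert and Silvestre [14] proved that it must, completing the program of [18, 12, 13, 11]. They treated periodic solutions and raised the question of interior estimates.

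For (1.1) without cutoff, Jang and Strain found the asymptotics of the frequency multiplier [15] and constructed global solutions near equilibrium [16]. Far from equilibrium, the closest result concerns the relativistic Landau equation. Henderson, Snelson, Tarfulea and Tasković [10] proved smoothness for that equation, assuming macroscopic bounds, an $L^\infty$ bound on $f$, and rapidly decaying data.

To our knowledge, no conditional $L^\infty$, decay or Hölder estimate was available for the inhomogeneous equation (1.1) without cutoff. We prove all of these, together with the estimates of every higher order.

### 1.2. Notations

Bold letters are four-vectors, such as $\mathbf e=(e^0,e)$, and $\langle\mathbf e,\mathbf n\rangle=-e^0n^0+e\cdot n$. A momentum $p$ is identified with $\mathbf p=(p^0,p)$, and its velocity is $\hat p=p/p^0$. The momenta form a hyperbolic space with distance $d$ and volume $d\mu=dp/p^0$. We put
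$$g=g(p,q)=\langle\mathbf p-\mathbf q,\mathbf p-\mathbf q\rangle^{1/2}=2\sinh\tfrac{d(p,q)}2,\qquad s=g^2+4.$$

For $p\ne q$, let $\mathbb S(p,q)$ be the unit circle in the plane Lorentz-orthogonal to $\mathbf p$ and $\mathbf q$, with arc length $d\mathbf e$. The average over this circle is written $\operatorname{Av}$. A collision with scattering angle $\theta$ and azimuth $\mathbf e\in\mathbb S(p,q)$ produces
$$\mathbf p'=\mathbf p+\sin^2\tfrac\theta2\,(\mathbf q-\mathbf p)+\tfrac g2\sin\theta\,\mathbf e,\qquad\mathbf q'=\mathbf p+\mathbf q-\mathbf p'.\tag{1.2}$$
The collision operator, in center-of-momentum form, is
$$\mathcal C(f,u)(p)=\int[f(q')u(p')-f(q)u(p)]\,d\nu,\qquad d\nu=g\sqrt s\,\sigma(g,\theta)\sin\theta\,d\mathbf e\,d\theta\,d\mu(q).\tag{1.3}$$
Singular integrals against $d\nu$ are limits of integrals over $\theta>\varepsilon$.

We write $\partial^I$ for derivatives in $(t,x,p)$, and $\Omega_r=[-r,0]\times\overline B_r$. A *solution* on a compact set of points $(t,x)$ is a smooth $f\ge0$ that satisfies (1.1) and has every $(p^0)^k\partial^If$ bounded. As in [14], the sizes of these bounds never enter the estimates.

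### 1.3. Hypotheses on the collision kernel

We take $\sigma=g^\rho\sigma_0(\theta)$, supported in $0<\theta\le\pi/2$ after the usual symmetrization. For some $\gamma\in(0,2)$ and $b_0>0$, the function $b(\theta)=\sin\theta\,\sigma_0(\theta)$ is assumed to satisfy
$$b(\theta)\approx\theta^{-1-\gamma},\qquad|\theta^{1+\gamma}b(\theta)-b_0|\le C\theta.\tag{1.4}$$
The first condition is that of [15]. The second is additional and is used only in Sections 3 and 4. Throughout,
$$\max\{-3,-2-\gamma\}<\rho<2,\tag{1.5}$$
which contains the range $-2<\rho<2$ of [15]. We abbreviate
$$\Psi=g^{1+\rho}\sqrt s,\qquad a=1+\frac\rho2,\qquad\kappa=\frac{\rho+\gamma}2.$$
Thus $d\nu=\Psi b\,d\mathbf e\,d\theta\,d\mu(q)$, $-\frac12<a<2$ and $-1<\kappa<2$. All constants may depend on the kernel.

### 1.4. Main theorem

The macroscopic hypothesis at a point $(t,x)$ is
$$\int f\,dp\ge\frac1M,\qquad\int p^0f\,dp\le M,\qquad\int f\log f\,dp\le M.\tag{H}$$

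**Theorem 1.1.** *Assume (1.4) and (1.5). Let $0<r\le1$, $k\ge0$, and let $I$ be a multi-index.*

**(a)** *Let $\rho>0$. If $f$ is a solution on $\Omega_r$ and (H) holds on $\Omega_r$, then*
$$(p^0)^k|\partial^If|\le C\quad\text{on }\Omega_{r/2}\times\mathbb R^3,\tag{1.6}$$
*where $C$ depends only on $k$, $I$, $r$ and $M$.*

**(b)** *Let $\rho\ge-1-\gamma$ and $T\ge r$. Let $f$ be a solution satisfying (H) on the truncated light cone*
$$\mathcal T=\{0\le t\le T,\ |x-x_0|\le r+T-t\}.$$
*Suppose that $(p^0)^jf(0,x,p)\le D_j$ on its base for all $j$. Then (1.6) holds with $(T,x_0)+\Omega_{r/2}$ in place of $\Omega_{r/2}$. The constant depends also on $(D_j)$, but not on $T$.*

**(c)** *If $\rho<-1-\gamma$, then (b) remains true once $f\le M$ is added to (H).*

For small $g$ we have $\Psi\approx g^{1+\rho}$, so $\rho=-1-\gamma$ corresponds to the lower endpoint of the Newtonian range in [14].

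**Remark 1.2.** Let $\rho\ge-1-\gamma$, and let $f$ be a solution on the compact subsets of $[0,T)\times\mathbb R^3$. Applying the theorem at times increasing to $T$ shows that $f$ extends smoothly to $t=T$ near $x_0$ if (H) holds on $\mathcal T\cap\{t<T\}$. When $\rho>0$, it suffices that (H) hold near $(T,x_0)$. The theorem is an a priori estimate: we neither construct solutions nor prove (H).

### 1.5. Main difficulties in the relativistic case

The Newtonian jump kernel is an integral over planes and satisfies $K(v,v+w)=K(v,v-w)$. This symmetry is used in the barrier arguments of [18, 11] and is a hypothesis of the Schauder estimate [13]. The relativistic collision surfaces are curved, and the symmetry fails.

The change of variables behind the Newtonian cancellation lemma [1] is also unavailable, because its relativistic Jacobian degenerates [4]. Finally, $p\mapsto\hat p$ degenerates at large momenta, while the linear theory needs uniform ellipticity constants.

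### 1.6. Main decomposition

Jang and Strain [15, Appendix A] exchange $q$ with $q'$ and then integrate out the conservation laws in a center-of-momentum frame. They control the frequency multiplier by combining two representations of it. We follow this idea with an arbitrary $f$ in place of the equilibrium.

For $z\ge0$ and $\mathbf e\in\mathbb S(p,q)$, set
$$\mathbf P(p,q,z,\mathbf e)=\mathbf p+\lambda^2(\mathbf p+\mathbf q)+z\sqrt{1+\lambda^2}\,\mathbf e,\qquad\lambda=z/\sqrt s.\tag{1.7}$$
This is a momentum with $g(p,P)=z$. With $G=g/\cos\frac\theta2$, define
$$p^*=P\left(p,q,g\tan\tfrac\theta2,\mathbf e\right),\qquad J=\frac{(G^2+4)\,G^{\rho+4}}{s\,g^{\rho+4}}.$$
Then $1\le J\le1+C\theta^2$. The factor $1/J$ is the compensating weight of [15].

**Lemma 1.3.** *We have*
$$\mathcal C(f,u)(p)=\int f(q)\,[Ju(p^*)-u(p)]\,d\nu.\tag{1.8}$$
*For $f\ge0$ there is a kernel $K_f\ge0$, linear in $f$, such that for all $F\ge0$,*
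$$\begin{aligned}\int K_f(p,p_1)F(p_1)\,d\mu(p_1)&=\int f(q)\,J\,F(p^*)\,d\nu,\\ \int K_f(p_1,p)F(p_1)\,d\mu(p_1)&=\int f(q)\,F(p')\,d\nu.\end{aligned}\tag{1.9}$$
*With $z=g(p,p_1)$, it satisfies*
$$K_f(p,p_1)\approx\frac{z^{-3-\gamma}}{\sqrt{z^2+4}}\int_z^\infty y^{3+\gamma+\rho}(y^2+4)\int_{\mathbb S(p,p_1)}f\big(P(p,p_1,y,\mathbf e)\big)\,d\mathbf e\,dy.\tag{1.10}$$

The two lines of (1.9) express the kernel and its transpose through the same measure $f(q)\,d\nu$. Moreover, the curves $\theta\mapsto p^*$ and $\theta\mapsto p'$ have the same tangent $ge/2$ at $\theta=0$. Their singular parts therefore cancel without any regularity of $f$. This replaces the missing symmetry.

The divergence noted in [15, §1.6] comes from $\theta\to\pi$, where $J$ is unbounded. It does not occur for $\theta\le\pi/2$.

### 1.7. Some useful pointwise estimates

Lemma 1.3 and the next three lemmas are proved in Appendix A.

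**Lemma 1.4.** *For $p\ne q$ and $\mathbf e\in\mathbb S(p,q)$,*
$$\frac{p^0}{q^0}\le\exp d(p,q)\le s\le4p^0q^0,\qquad|\hat p-\hat q|\le d(p,q)\le g\le|p-q|\le g\,p^0q^0,\tag{1.11}$$
$$s\,(e^0)^2\le4p^0q^0,\qquad1\le|e|\le3q^0.\tag{1.12}$$

**Lemma 1.5.** *Under (H) we have $\int f\log_+f\,dp\le C$, and there are $R,\delta,c_1>0$, depending only on $M$, with the following properties. The set $\mathcal A=\{q:q^0\le R,\ f(q)\ge\delta\}$ has $\mu(\mathcal A)\ge\delta$. For every $p$ and every unit vector $\xi\in\mathbb R^3$, the set*
$$\mathcal G(p,\xi)=\{(q,\mathbf e):q\in\mathcal A,\ g\ge c_1,\ e\cdot\xi\ge c_1\}$$
*has $d\mathbf e\,d\mu$-measure at least $c_1$. On this set $g^2\approx p^0$, $\Psi\approx(p^0)^a$ and $|e|\approx1$.*

For a unit spacelike vector $\mathbf n$, let $H_{\mathbf n}$ be the hyperbolic plane of momenta orthogonal to $\mathbf n$, with area $dS$. For $w\in\mathbb R^3\setminus\{0\}$, put $|w|_p^2=|w|^2-(w\cdot\hat p)^2$ and $\mathbf n=(w\cdot\hat p,w)/|w|_p$. Define
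$$K_f^\flat(p,w)=2^{-1-\gamma}|w|_p^{-3-\gamma}\int_{H_{\mathbf n}}f(q)\,g^{2+\gamma+\rho}s\,dS(q).\tag{1.13}$$
This kernel is even and homogeneous in $w$. It describes jumps along the common tangent.

**Lemma 1.6.** *For $f,F\ge0$,*
$$\int f(q)\Psi\int_0^\infty\!\!\int F\left(\tfrac12g\theta e\right)d\mathbf e\,\frac{d\theta}{\theta^{1+\gamma}}\,d\mu(q)=\int F(w)K_f^\flat(p,w)\frac{dw}{p^0}.\tag{1.14}$$
*If $0\le f(q)\le(q^0)^{-9}$ and $g(p,p_1)\le1$, then*
$$K_f(p,p_1)\le\frac{C(p^0)^{2+\kappa}}{|p-p_1|^{3+\gamma}},\qquad K_f^\flat(p,w)\le\frac{C(p^0)^{2+\kappa}}{|w|^{3+\gamma}}.\tag{1.15}$$

After division by $p^0p_1^0$, the weight in (1.15) is $(p^0)^{(\rho+\gamma)/2}$, the order of the frequency multiplier in [15].

### 1.8. Linear estimates from the literature

We use two results on the equation
$$\partial_tU+v\cdot\nabla_xU=\mathrm{PV}\!\int(U(v_1)-U(v))\,\mathsf K(t,x,v,v_1)\,dv_1+h\quad\text{in }Q,\tag{1.16}$$
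where $Q=(-1,0]\times B_1\times B_1$. Put $Q'=(-\frac14,0]\times B_{1/8}\times B_{1/2}$ and $Q^\infty=[-1,0]\times B_1\times\mathbb R^3$. We take $U$ smooth and supported in $|v|\le9$. All Hölder norms are Euclidean.

Consider the following conditions, uniformly in $(t,x)$.

- **(K1)** $0\le\mathsf K(v,v_1)\le\Lambda|v-v_1|^{-3-\gamma}$.
- **(K2)** For every ball $B$ and every $v\in B$, we have $\mathsf K(v,v_1)\ge\Lambda^{-1}|v-v_1|^{-3-\gamma}$ for $v_1$ in a subset of $B$ of measure at least $|B|/\Lambda$.
- **(K3)** For $|v|<2$ and $\varrho\le\frac14$, we have $\big|\mathrm{PV}\int_{B_\varrho(v)}(\mathsf K(v,v_1)-\mathsf K(v_1,v))\,dv_1\big|\le\Lambda$. If $\gamma\ge1$, the same bound holds with the factor $v_1-v$ inserted.

Condition (K2) implies $\int_{B_\varrho(v)}((v_1-v)\cdot\xi)_+^2\,\mathsf K\,dv_1\ge c\varrho^{2-\gamma}$ for unit $\xi$. By Chaker and Silvestre [3], it also implies that $\iint(\varphi(v)-\varphi(v_1))^2\mathsf K$ controls the squared $\dot H^{\gamma/2}$ seminorm of $\varphi$, both globally and from a ball to the concentric ball of half the radius. Together with (K1) and (K3), these facts give the ellipticity hypotheses of [12, 13]. We obtain the following special cases.

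**Theorem A** ([12, Theorem 1.5]). *Under (K1)–(K3) there are $\alpha>0$ and $C$, depending only on $\gamma$ and $\Lambda$, such that*
$$\|U\|_{C^\alpha(Q')}\le C\big(\|U\|_{L^\infty(Q^\infty)}+\|h\|_{L^\infty(Q)}\big).$$

**Theorem B** ([13, Theorem 1.6]). *Let $0<\alpha<1$ and $\mathsf K(t,x,v,v_1)=\mathsf K_z(v_1-v)$, where $z=(t,x,v)\in Q$. Suppose that each frozen kernel $\mathsf K_z$ is even, is homogeneous of degree $-3-\gamma$, and satisfies (K1) and (K2). Suppose also that $[z\mapsto\mathsf K_z(w)]_{C^\alpha(Q)}\le\Lambda$ for $|w|=1$. Put $\alpha_*=\min\{1,\gamma\}/6$. Then there are $\beta_+=\beta_+(\alpha,\gamma)\in(\gamma,2)\setminus\{1\}$ and $C=C(\alpha,\gamma,\Lambda)$ such that*
$$\|U\|_{C^{\alpha_*}(Q')}+\|U\|_{L^\infty_{t,x}C_v^{\beta_+}(Q')}\le C\big(\|U\|_{C^\alpha(Q^\infty)}+\|h\|_{C^\alpha(Q)}\big).$$

The statement in [13] bounds a Hölder norm of order greater than $\gamma$ for a kinetic distance $d_{\rm kin}$. The version above follows because $|z_1-z_2|^{1/\min\{1,\gamma\}}\lesssim d_{\rm kin}(z_1,z_2)\lesssim|z_1-z_2|^{1/3}$ on bounded sets. It matters below that $\alpha_*$ does not depend on $\alpha$.

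### 1.9. Related literature

For the relativistic equation with cutoff, see [5] for renormalized solutions and [8] for stability of equilibrium. Relativistic Carleman representations appear in [17, 16]. For weaker hypotheses in the Newtonian conditional theory, see [7, 9].

Several of our tools adapt earlier ideas. The nonlinear maximum principle is due to Silvestre [18], and the use of a large power in the barrier to Imbert, Mouhot and Silvestre [11]. Cameron and Snelson [2] treated Newtonian kernels that the energy alone does not control, an obstacle we meet when $\rho+\gamma>2$. Passing to the velocity variable and then normalizing by a linear map follows [10]; compare also [14]. The commuting vector fields are those used in [6].

### 1.10. Outline of the proof of the main theorem

Proposition 2.1 derives rapid pointwise decay from (H). Proposition 3.1 upgrades decay to Hölder continuity, using both lines of (1.9). Proposition 4.1 compares $\mathcal C$ with the symmetric operator (1.14) and bounds all derivatives. Theorem 1.1 is the combination of Propositions 2.1 and 4.1.

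## 2. Pointwise upper bound estimates

In this section (H) includes the bound $f\le M$ when $\rho<-1-\gamma$. The main result is the following.

**Proposition 2.1.** *Let $k$ be sufficiently large. In case (a) of Theorem 1.1, $(p^0)^kf\le C(k,r,M)$ on $\Omega_{3r/4}\times\mathbb R^3$. In cases (b) and (c), $(p^0)^kf\le\max\{D_k,C(k,M)\}$ on $\mathcal T\times\mathbb R^3$.*

It rests on an estimate of the collision operator at a weighted maximum.

**Lemma 2.2.** *For every $k\ge k_0(M)$ there are $N_k,c_k>0$, depending only on $k$ and $M$, with the following property. Let $f\ge0$ be a Schwartz function of the momentum that satisfies (H). Suppose that $(p^0)^kf$ attains its maximum $N\ge N_k$ at $p$. Then, with $E=p^0$ and $m=f(p)$,*
$$\mathcal C(f,f)(p)\le-c_k\,mE^a(1+m^{\gamma/3}).\tag{2.1}$$

*Proof.* Let $k\ge6$. Constants without a subscript $k$ are independent of $k$. Define
$$W(p_1)=(p_1^0/E)^{-k}\,1_{p_1^0\ge E/k^2},\qquad f_2(p_1)=f(p_1)\,1_{p_1^0<E/k^2}.$$
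Then $f=mW-f_1+f_2$ with $f_1\ge0$. By (1.8) and (1.9),
$$\mathcal C(f,f)(p)=m(I_1+I_2)+I_3-I_4.$$
Here $I_1$ and $I_2$ are the parts of $\int f(q)[JW(p^*)-1]\,d\nu$ with $q^0\le E/k^2$ and $q^0>E/k^2$, and
$$I_3=\int K_f(p,p_1)f_2(p_1)\,d\mu(p_1),\qquad I_4=\int K_f(p,p_1)f_1(p_1)\,d\mu(p_1)\ge0.$$

Put $\lambda=gs^{-1/2}\tan\frac\theta2\le\min\{1,\theta\}$. By (1.7) and (1.12),
$$\frac{p^{*0}}E=1+\lambda^2\Big(1+\frac{q^0}E\Big)+X,\qquad\operatorname{Av}X=0,\qquad|X|\le3\lambda\sqrt{q^0/E}.$$
If $\lambda^2q^0/E\le k^{-2}$, then $|X|\le3/k$. Taylor's formula in $X$ then gives
$$\operatorname{Av}W(p^*)\le(1+\lambda^2)^{-k}+Ck^2\lambda^2q^0/E.\tag{2.2}$$
We also note from (1.11) that
$$\Psi\approx s^a\le CE^a(q^0)^{|a|}\qquad\text{if }g\ge1.\tag{2.3}$$

*Estimate of $I_1$.* Here $s\ge k^2$, so $\lambda\approx\theta$. By (2.2),
$$\operatorname{Av}[JW(p^*)-1]\le(1+\lambda^2)^{-k}-1+C\theta^2.$$
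The quantity $(1+\lambda^2)^{-k}-1$ is nonpositive, and it is at most $-c$ for $\theta\ge k^{-1/2}$. The integral against $b$ is therefore at most $C-ck^{\gamma/2}$. For large $k$ we get $I_1\le0$. Restricting to $q\in\mathcal A$ gives in addition
$$I_1\le-ck^{\gamma/2}E^a\qquad\text{if }E\ge k^2R.\tag{2.4}$$

*Estimate of $I_3$.* Let $p_1^0<E/k^2$ and $z=g(p,p_1)$, so that $z^2+4\ge k^2$. In (1.10), the variable $\lambda_1=y/\sqrt{z^2+4}$ is at least $\frac12$. By (1.7) and (1.12),
$$P^0\ge(1+\lambda_1^2)(1-2/k)E,\qquad\text{hence}\qquad f(P)\le Cm(1+\lambda_1^2)^{-6}.$$
It follows that $K_f(p,p_1)\le Cmz^{2+\rho}\le CmE^a(p_1^0)^2$. The energy bound gives $I_3\le CmE^a$. By (2.4), we may choose $k_0$ so that
$$mI_1+I_3\le\begin{cases}CmE^a&\text{always},\\-2mE^a&\text{if }E\ge k^2R.\end{cases}\tag{2.5}$$

*Estimate of $I_2$.* Use (2.2) where it applies, and $W\le k^{2k}$ elsewhere. For $q^0>E/k^2$, both give $\operatorname{Av}[JW(p^*)-1]\le C_k\theta^2q^0/E$. Put $\varsigma=\max\{0,-1-\rho\}<2$. Since $q^0\approx E$ when $g\le1$, we obtain $I_2\le C_k(T_1+T_2)$, where
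$$T_1=E^{a-1}\int_{q^0>E/k^2}f\,(q^0)^{|a|+1}d\mu,\qquad T_2=\int_{g\le1}f\,g^{-\varsigma}d\mu.$$

Split $T_1$ at $q^0=\Theta E$, with $\Theta\ge1$. Use the energy bound below this level and $f(q)\le m(q^0/E)^{-k}$ above it. This gives
$$T_1\le C_kE^{a+|a|-2}\big(\Theta+mE^4\Theta^{5-k}\big).$$
Take $\Theta=(1+mE^4)^{1/(k-5)}$. With $\eta=1-|a|/2>0$ and $k_0$ large enough,
$$T_1\le C_kE^{a-\eta}(1+m^{\gamma/6}).\tag{2.6}$$

For $0\le F\le\bar F$, splitting at an optimal value of $g$ gives
$$\int_{g\le1}Fg^{-\varsigma}d\mu\le C\bar F^{\varsigma/3}\Big(\int_{g\le1}F\,d\mu\Big)^{1-\varsigma/3}.$$
On $\{g\le1\}$ we have $f\le C_km$, and $\int_{g\le1}f\,d\mu\le CE^{-2}$. Since $\varsigma<2$ and $a>-\frac12$,
$$T_2\le C_km^{\varsigma/3}E^{a-1/6}.\tag{2.7}$$
For $m\ge2$ we may instead split $f$ at the height $m^{\gamma/6}$ and use the entropy bound on the upper part. This gives
$$T_2\le Cm^{\gamma/6}+C_km^{\varsigma/3}(\log m)^{\varsigma/3-1}.\tag{2.8}$$

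*Estimate of $I_4$.* Let $0<\varrho\le\min\{c_1/2,1/k\}$ and $\mathcal S=\{p_1:\varrho\le g(p,p_1)\le2\varrho\}$. On $\mathcal S$ we have $W\ge\exp(-2)$, so $f_1\ge cm-f$. Also $K_f\ge\delta K_{1_{\mathcal A}}$. Lemma 1.5, (1.9) and (1.15) yield
$$\int_{\mathcal S}K_{1_{\mathcal A}}(p,p_1)\,d\mu(p_1)\ge cE^a\big(\varrho/\sqrt E\big)^{-\gamma},\qquad\sup_{\mathcal S}K_{1_{\mathcal A}}(p,\cdot)\le CE^{2+\kappa}\varrho^{-3-\gamma}.$$
Since $a+\gamma/2=1+\kappa$ and $\int_{\mathcal S}f\,d\mu\le CE^{-2}$, we get
$$I_4\ge E^{1+\kappa}\varrho^{-\gamma}(cm-C\varrho^{-3}).$$
The choice $\varrho^3=2C/(cm)$ is allowed once $m$ exceeds a constant $m_k$. Thus
$$I_4\ge c\max\{1,E^a\}\,m^{1+\gamma/3}\qquad\text{if }m\ge m_k.\tag{2.9}$$

*Conclusion.* If $\rho\ge-1-\gamma$, then $\varsigma\le\gamma$. After increasing $m_k$, the bounds (2.5), (2.6), (2.8) and (2.9) give $m(I_1+I_2)+I_3\le I_4/2$ for $m\ge m_k$. This proves (2.1) for such $m$. If $\rho<-1-\gamma$, take $m_k>M$, so that this case does not occur.

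If $m<m_k$, then $E^k\ge N_k/m_k$. For $N_k$ large we have $E\ge k^2R$, and (2.6) and (2.7) give $I_2\le E^a$. Now (2.5) gives $\mathcal C(f,f)(p)\le-mE^a$, which implies (2.1). ∎

*Proof of Proposition 2.1.* In case (a), put $\chi=(t+r)(r^2-|x|^2)$ and $\zeta=\min\{\rho/(2k),\gamma/3\}$. The function $\chi^{1/\zeta}(p^0)^kf$ attains its maximum over $\Omega_r\times\mathbb R^3$ at a point where $\chi>0$. There the derivative of its logarithm along $\partial_t+\hat p\cdot\nabla_x$ is nonnegative. If $N=mE^k\ge N_k$ at this point, Lemma 2.2 gives
$$0\le\frac3{\zeta\chi}-c_kE^{\rho/2}(1+m^{\gamma/3})\le\frac3{\zeta\chi}-c_kN^\zeta.$$
So the maximum is at most $\max\{N_k,(3/(\zeta c_k))^{1/\zeta}\}$.

In cases (b) and (c), maximize $(p^0)^kf$ over $\mathcal T\times\mathbb R^3$. Backward characteristics stay in $\mathcal T$, because $|\hat p|<1$. At a maximum point with $t>0$ we therefore have $\mathcal C(f,f)\ge0$, and Lemma 2.2 forces $N<N_k$. ∎

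## 3. Hölder estimates

In Sections 3 and 4, $f$ is a solution on $\Omega_{r_0}$, with $r_0\le1$, that satisfies
$$\text{(H)}\qquad\text{and}\qquad(p^0)^kf\le M_k\quad\text{for all }k.\tag{3.1}$$
Constants may depend on $M$, $(M_k)$ and $r_0$. We write $\|u\|_{\alpha;r}=\|u\|_{C^\alpha(\Omega_r\times\mathbb R^3)}$.

**Proposition 3.1.** *There is $\alpha_0>0$ such that $\|(p^0)^kf\|_{\alpha_0;r}\le C_{k,r}$ for all $k$ and all $r<r_0$.*

### 3.1. The change of variables

Fix $r'<r\le r_0$, a point $(t_0,x_0)\in\Omega_{r'}$, and a momentum $p_0$ of energy $E$. The letter $n$ denotes exponents that may increase from line to line. We work at the scale
$$\ell=c_*\big((r-r')/E\big)^{n_*}.$$
Here $c_*$ is small and $n_*$ is large. They are chosen to meet finitely many conditions of the form $CE^n\ell^\varepsilon\le r-r'$, in which $C$, $n$ and $\varepsilon>0$ do not depend on $\ell$.

Let $\mathsf A=D_p\hat p(p_0)$, whose eigenvalues are $E^{-1},E^{-1},E^{-3}$, and put $\phi(p)=\mathsf A^{-1}(\hat p-\hat p_0)$. The map $\phi$ is injective, and its derivatives of each order are $O(E^3)$. Moreover, $D\phi(p_0)=\mathrm{Id}$ and $\det D\phi=(E/p^0)^5$. On $\mathcal B=\{|p-p_0|\le cE^{-3}\}$ we therefore have $|D\phi-\mathrm{Id}|\le\min\{\frac12,\frac{c_1}{6R}\}$, and $\phi(\mathcal B)\supset B_{80\ell}$.

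Introduce $(\tilde t,\tilde x,v)$ by
$$v=\frac{\phi(p)}\ell,\qquad t=t_0+\tau\tilde t,\qquad x=x_0+\tau\tilde t\,\hat p_0+\tau\ell\mathsf A\tilde x,\qquad\tau=\ell^\gamma E^{-\kappa}.\tag{3.2}$$
Then
$$\partial_{\tilde t}+v\cdot\nabla_{\tilde x}=\tau(\partial_t+\hat p\cdot\nabla_x),$$
and $[-1,0]\times B_1$ is mapped into $\Omega_r$. The image of $Q'$ contains all points with $t\le t_0$ within distance $c((r-r')/E)^n$ of $(t_0,x_0,p_0)$. By centering at the later of two points, estimates on $Q'$ give Hölder estimates on $\Omega_{r'}\times B_1(p_0)$ at the cost of a power of $E/(r-r')$.

For $|v|,|v_1|<40$, corresponding to momenta $p$ and $p_1$, define
$$\mathsf K_0(v,v_1)=\tau\ell^3\,\frac{K_f(p,p_1)}{p^0p_1^0}\Big(\frac{p_1^0}E\Big)^5.$$
Set $\mathsf K=\mathsf K_0$ on $B_8\times B_8$, and $\mathsf K=|v-v_1|^{-3-\gamma}$ elsewhere.

For $F$ supported in $B_{40}$, (1.9) shows that the integrals of $F$ against $\mathsf K_0(v,\cdot)$ and against $\mathsf K_0(\cdot,v)$ both have the form
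$$\frac\tau{p^0}\int f(q)\,\omega\,F(v+\Gamma/\ell)\,d\nu.\tag{3.3}$$
The two choices are, respectively,
$$(\Gamma,\omega)=\big(\phi(p^*)-\phi(p),\ J\big)\qquad\text{and}\qquad(\Gamma,\omega)=\big(\phi(p')-\phi(p),\ (p^0/p'^0)^5\big).$$

Let $L$ denote quantities of the form $C(Eq^0)^n$. Replacing $\mathbf e$ by $-\mathbf e$ in $p'$ or $p^*$ amounts to replacing $\theta$ by $-\theta$, so we allow $|\theta|\le\pi/2$. By (1.2), (1.7) and Lemma 1.4, the first three $\theta$-derivatives of $p'$ and $p^*$ are $O(gL)$. Hence, for $|v|<8$,
$$\Gamma(\theta)=\theta\Gamma_1+\theta^2\Gamma_2+O(gL|\theta|^3),\qquad\Gamma_1=\tfrac g2D\phi(p)e,\tag{3.4}$$
with $g/4\le|\Gamma_1|\le gL$ and $|\Gamma_2|\le gL$. The vector $\Gamma_1$ is the same for both curves. Finally, (3.1) and $\rho>-3$ give
$$\int f\,\Psi L\,d\mu(q)\le CE^n.\tag{3.5}$$

### 3.2. Ellipticity and cancellation

**Lemma 3.2.** *The kernel $\mathsf K$ satisfies (K1) and (K2), with $\Lambda$ independent of $(t_0,x_0,p_0)$, $r$ and $r'$.*

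*Proof.* The upper bound for $\mathsf K_0$ follows from (1.15), since $|p-p_1|\approx\ell|v-v_1|$. This gives (K1).

Condition (K2) is immediate if $|v|\ge8$ or if the radius $\varrho$ of $B$ exceeds $16$. Otherwise $B\subset B_{40}$. Let $\xi$ be a unit vector pointing from $v$ to the center of $B$, chosen arbitrarily if $v$ is the center.

Take $(q,\mathbf e)\in\mathcal G(p,\xi)$ and $c_2\varrho\le g\theta/\ell\le2c_2\varrho$. By (3.4) and the smallness of $\ell$, the jump $w=\Gamma(\theta)/\ell$ satisfies
$$|w|\approx c_2\varrho,\qquad w\cdot\xi\ge c_3|w|,$$
with $c_3\in(0,1)$ independent of $c_2\le1$. Fix $c_2$ so that $|w|\le c_3\varrho$. Then $v+w\in B$. By (3.3) and Lemma 1.5,
$$\int_{B\setminus B_{c\varrho}(v)}\mathsf K_0(v,v_1)\,dv_1\ge c\,\tau E^{a-1}\big(\ell\varrho/\sqrt E\big)^{-\gamma}=c\varrho^{-\gamma}.$$

For a small constant $c'$, the set where $\mathsf K_0<c'|v-v_1|^{-3-\gamma}$ contributes at most half of this lower bound. By the upper bound on $\mathsf K_0$, the remaining part of $B$ has measure at least $c|B|$. Passing from $\mathsf K_0$ to $\mathsf K$ preserves this property. ∎

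**Lemma 3.3.** *The kernel $\mathsf K$ satisfies (K3) with $\Lambda=1$. For a smooth function, the principal value in $v_1$ agrees with the principal value in $\theta$.*

*Proof.* In (3.3), pair $\mathbf e$ with $-\mathbf e$ and extend $b$ evenly. Fix $(q,\mathbf e)$ and either choice of $(\Gamma,\omega)$. By (3.4), there is $\theta_0=c(Eq^0)^{-n}$, common to both choices, such that for $|\theta|\le\theta_0$,
$$\frac{|\Gamma(\theta)|}{|\theta\Gamma_1|}=1+a_1\theta+O(L\theta^2)\in[\tfrac12,2],\qquad\omega=1+a_2\theta+O(L\theta^2),$$
where $|a_1|+|a_2|\le L$.

For $0<\eta\le\ell$, put $\vartheta=\eta/|\Gamma_1|$, and define on $[-\theta_0,\theta_0]$
$$\psi_\eta=1_{|\Gamma(\theta)|<\eta}-1_{|\theta|<\vartheta}.$$
We claim that
$$\Big|\int b\,\omega\,\psi_\eta\,d\theta\Big|+\int b\,|\theta|\,|\psi_\eta|\,d\theta\le L\min\{1,\vartheta\}^{2-\gamma}.\tag{3.6}$$

If $\vartheta>\theta_0/2$, then $\psi_\eta$ is supported in $|\theta|\ge\theta_0/4$, and the claim follows.

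If $\vartheta\le\theta_0/2$, then $|\theta|\approx\vartheta$ and $\big||\theta|-\vartheta\big|\le L\vartheta^2$ on the support of $\psi_\eta$. Up to a set of measure $L\vartheta^3$, the set $\{|\Gamma|<\eta\}$ is the interval $(-\vartheta,\vartheta)$ translated by $-a_1\vartheta^2$. Hence
$$\int|\psi_\eta|\,d\theta\le L\vartheta^2,\qquad\Big|\int\psi_\eta\,d\theta\Big|\le L\vartheta^3.$$
By (1.4), $b\omega=b_0\vartheta^{-1-\gamma}+O(L\vartheta^{-\gamma})$ on the support of $\psi_\eta$. This proves (3.6).

Let $0<\eta'<\eta$. By (3.6), we may replace the condition $\eta'\le|\Gamma|<\eta$ by the symmetric condition $\eta'\le|\theta\Gamma_1|<\eta$. The terms linear in $\theta$ then integrate to zero. The angles $|\theta|>\theta_0$ have $b$-measure at most $L$, and $\omega\le C$ wherever $|\Gamma|<\ell$. Therefore
$$\int_{\eta'\le|\Gamma|<\eta}b\,\omega\,d\theta=\int_{\eta'\le|\theta\Gamma_1|<\eta,\ |\theta|\le\theta_0}b\,d\theta+O(L).\tag{3.7}$$
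In the same way, if $\gamma\ge1$,
$$\Big|\int_{\eta'\le|\Gamma|<\eta}b\,\omega\,\Gamma\,d\theta\Big|\le gL\min\{1,\vartheta\}^{2-\gamma}+L\eta\le L\eta^{2-\gamma}.\tag{3.8}$$
The error in (3.7) and the integral in (3.8) converge as $\eta'\to0$.

The main term of (3.7) is the same for both curves, so it cancels in $\mathsf K(v,v_1)-\mathsf K(v_1,v)$. Take $\eta=\varrho\ell$ and integrate in $(q,\mathbf e)$ using (3.5). The two quantities in (K3) are bounded by $CE^n\tau$ and $CE^n\tau\ell^{1-\gamma}$. Both are at most $1$ by the choice of $\ell$.

Finally, for smooth $U$ the increment $U(v+\Gamma/\ell)-U(v)$ is $O(L|\theta|)$ and its even part is $O(L\theta^2)$, with constants depending on $U$ and $\ell$. The last assertion follows from (3.6) and dominated convergence. ∎

*Proof of Proposition 3.1.* Fix $\chi\in C_c^\infty(B_9)$ equal to $1$ on $B_8$, and let $U=\chi(v)f$. By (1.8), (1.9) and Lemma 3.3, $U$ solves (1.16) in the variables (3.2). The source $h$ has three parts:

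- the term $(\tau/p^0)f(p)\int f(q)(J-1)\,d\nu$;
- the jumps of the true operator that leave $B_8$, which have $\theta\ge\ell/L$;
- the opposite of the contribution of $\mathsf K$ from $|v_1|\ge8$.

Each part is $O(E^n)$ on $Q$, by (3.1) and (3.5). Theorem A gives $\|f\|_{C^\alpha(\Omega_{r'}\times B_1(p_0))}\le C_{r'}E^n$, with $\alpha$ independent of $p_0$ and $r'$. Interpolating with the bound $f\le C_kE^{-k}$ on the same set proves the proposition with $\alpha_0=\alpha/2$. ∎

## 4. Higher order estimates

We now bound all derivatives.

**Proposition 4.1.** *Under (3.1), $(p^0)^k|\partial^If|\le C_{k,I,r}$ on $\Omega_r\times\mathbb R^3$ for all $k$, $I$ and $r<r_0$.*

Fix $\beta_-\in(\gamma/2,\min\{1,\gamma\})$, and write
$$\|u\|_{\alpha,\beta;r}=\|u\|_{\alpha;r}+\sup_{(t,x)\in\Omega_r}\|u(t,x,\cdot)\|_{C^\beta(\mathbb R^3)}.$$

### 4.1. A bilinear estimate

**Lemma 4.2.** *Let $0<\alpha<1$ and $\beta\in(\gamma,2)\setminus\{1\}$. There are $\alpha'\in(0,\alpha]$ and $n$ such that*
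$$\|(p^0)^{-n}\mathcal C(u_1,u_2)\|_{\alpha';r}\le C\|(p^0)^nu_1\|_{\alpha;r}\,\|u_2\|_{\alpha,\beta;r}.$$

*Proof.* Let $\mathsf L_p$ be the boost that takes $(1,0,0,0)$ to $\mathbf p$. Its entries $p^0$, $p_i$ and $\delta_{ij}+p_ip_j/(1+p^0)$ are Lipschitz in $p$. In (1.8), substitute
$$\mathbf q=\mathsf L_p\bar{\mathbf q},\qquad\mathbf e=\mathsf L_p\bar{\mathbf e}.\tag{4.1}$$
Then $g$, $J$ and $d\nu$ become independent of $p$. The vectors $q$, $e$ and $p^*$ become Lipschitz in $p$, with constants polynomial in $\bar q^0$. Also $\bar q^0\le2p^0q^0$ and $q^0\le2p^0\bar q^0$.

Normalize both norms on the right to $1$, and let $L$ denote fixed polynomials in $p^0\bar q^0$. Put $\Delta=\operatorname{Av}[Ju_2(p^*)-u_2(p)]$. Since $|p^*-p|\le L\theta$ and $|\operatorname{Av}(p^*-p)|\le L\theta^2$, we have $|\Delta|\le L\theta^\beta$.

The increment of $\Delta$ between two points $(t,x,p)$ at distance $\eta\le1$ is also at most $L\eta^\alpha$. It is therefore bounded by
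$$L\min\{\theta^\beta,\eta^\alpha\}\le L\,\theta^{(1-\varepsilon)\beta}\eta^{\varepsilon\alpha}.\tag{4.2}$$
Choose $\varepsilon>0$ with $(1-\varepsilon)\beta>\gamma$, so that (4.2) is integrable against $b$.

The factor $u_1(t,x,q)$ and its local $C^\alpha$ seminorm in $(t,x,p)$ are at most $C(p^0)^n(\bar q^0)^{1-n}$. For large $n$ the integral in $\bar q$ converges. This proves the lemma with $\alpha'=\varepsilon\alpha$, after increasing $n$. ∎

### 4.2. A linear estimate

**Lemma 4.3.** *Fix $r_1<r_0$, $\alpha\in(0,1)$ and $n_1\ge0$. There are $\beta_+>\gamma$, $n$ and $C$ with the following property. Let $u$ be smooth with bounded derivatives, and suppose that*
$$p^0\partial_tu+p\cdot\nabla_xu=\mathcal C(f,u)+h.$$
*Then, for $r'<r\le r_1$,*
$$\|(p^0)^{-n}u\|_{\alpha_*,\beta_+;r'}\le C(r-r')^{-n}\big(\|u\|_{\alpha,\beta_-;r}+\|(p^0)^{-n_1}h\|_{\alpha;r}\big).$$

*Proof.* Use the variables (3.2), and put $U=\chi(v)u$. We replace each curve by its tangent and define
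$$\mathcal LU(v)=\frac{\tau b_0}{p^0}\int f(q)\Psi\int_0^\infty\!\!\int\big[U(v+\theta\Gamma_1/\ell)-U(v)\big]\,d\mathbf e\,\frac{d\theta}{\theta^{1+\gamma}}\,d\mu(q).$$

*The kernel of $\mathcal L$.* By (1.14), the kernel at $z=(\tilde t,\tilde x,v)$ is
$$\mathsf K_z(w)=b_0E^{-\kappa}(p^0)^{-2}(p^0/E)^5\,K_f^\flat\big(p,D\phi(p)^{-1}w\big).$$
It is even and homogeneous, and (1.15) gives (K1). The proof of Lemma 3.2, with $\theta\Gamma_1$ in place of $\Gamma$, gives (K2) for small balls. Homogeneity extends (K2) to all balls.

Fix $|w|=1$. Take $z_1,z_2\in Q$, and let $\eta$ be their distance in the original variables. The corresponding orthonormal pairs $(\mathbf p,\mathbf n)$ in (1.13) have entries $O(E)$ and differ by $O(E^n\eta)$. They are therefore related by a Lorentz transformation $\mathrm{Id}+O(E^n\eta)$.

This transformation maps one plane $H_{\mathbf n}$ onto the other and preserves $g$ and $dS$. It moves $q$ by $O(E^n\eta q^0)$. Proposition 3.1 thus gives
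$$|\mathsf K_{z_1}(w)-\mathsf K_{z_2}(w)|\le CE^n\eta^{\alpha_0}\le CE^n(\tau+\ell)^{\alpha_0}|z_1-z_2|^{\alpha_0}\le|z_1-z_2|^{\alpha_0},$$
by the choice of $\ell$. Hence $\mathcal L$ satisfies the hypotheses of Theorem B with uniform constants.

*The remainder.* Let $\mathcal R=(\tau/p^0)\mathcal C(f,u)-\mathcal LU$. We claim that, for some $\alpha'>0$,
$$\|\mathcal R\|_{C^{\alpha'}(Q)}\le C(E/\ell)^n\|u\|_{\alpha,\beta_-;r}.\tag{4.3}$$
Normalize the last norm to $1$ and make the substitution (4.1). Let $L$ now denote quantities $C(E\bar q^0/\ell)^n$, and let $\Gamma=\phi(p^*)-\phi(p)$. Choose $\theta_0=c(E\bar q^0/\ell)^{-n}$ so that $v+\Gamma/\ell$ and $v+\theta\Gamma_1/\ell$ lie in $B_8$ for $\theta\le\theta_0$. This threshold does not depend on the point of $Q$.

For $\theta\le\theta_0$, the integrand of $\mathcal R$ against $(\tau/p^0)f\Psi\,d\mathbf e\,d\theta\,d\mu$ is
$$\begin{aligned}&bJ\big[U(v+\Gamma/\ell)-U(v+\theta\Gamma_1/\ell)\big]\\&\quad+(bJ-b_0\theta^{-1-\gamma})\big[U(v+\theta\Gamma_1/\ell)-U(v)\big]+b(J-1)\,U(v).\end{aligned}$$
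By (3.4) and (1.4), these three terms are bounded by
$$L\theta^{2\beta_--1-\gamma},\qquad L\theta^{\beta_--\gamma},\qquad C\theta^{1-\gamma}.$$
All three exponents exceed $-1$, because $\beta_->\gamma/2$.

Each bracket, and $U(v)$ itself, has $C^\alpha(Q)$ norm at most $L$. The coefficients in front of them do not depend on the point of $Q$. Interpolating as in (4.2), we obtain a Hölder bound that is integrable in $\theta$.

For $\theta>\theta_0$, we estimate the two operators separately. Their angular kernels have mass at most $L$. For $\alpha'\le\alpha$, the $C^{\alpha'}(Q)$ norms of $u(p^*)$, $u(p)$ and $U(v+\theta\Gamma_1/\ell)$ are at most $L(1+\theta)^{\alpha'}$. This is integrable against $\theta^{-1-\gamma}$ at infinity if $\alpha'<\gamma$.

The factor $f(q)$ is handled as in Lemma 4.2, using Proposition 3.1. This proves (4.3).

We may take $\alpha'\le\min\{\alpha,\alpha_0\}$. Apply Theorem B with this exponent to
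$$\partial_{\tilde t}U+v\cdot\nabla_{\tilde x}U=\mathcal LU+\mathcal R+\tau h/p^0.$$
Returning to the original variables costs a power of $E/(r-r')$, and the lemma follows. ∎

### 4.3. Proof of Proposition 4.1 and of the main theorem

Let $Z$ range over the seven vector fields
$$\partial_t,\qquad\partial_{x_i},\qquad t\partial_{x_i}+x_i\partial_t+p^0\partial_{p_i}.$$
They commute with $p^0\partial_t+p\cdot\nabla_x$. Since (1.3) is Lorentz invariant,
$$Z\mathcal C(f,u)=\mathcal C(Zf,u)+\mathcal C(f,Zu).$$
Products $Z^I$ and derivatives $\partial^I$ of order at most $m$ are linear combinations of each other. The coefficients are smooth and, with their derivatives, grow at most polynomially in $p$.

Put $\alpha=\alpha_*/2$. We prove the following statement by induction on $m\ge0$.

> $(S_m)$ There is $\beta_m\in(\gamma,2)\setminus\{1\}$ such that $\|(p^0)^k\partial^If\|_{\alpha,\beta_m;r}\le C_{k,m,r}$ for all $k$, $|I|\le m$ and $r<r_0$.

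Assume $(S_{m-1})$, which is empty for $m=0$. Fix $r_1\in(r_0/2,r_0)$. For $|I|\le m$, the function $u=Z^If$ solves the equation of Lemma 4.3. Its source $h$ is a sum of terms $\mathcal C(Z^{I_1}f,Z^{I_2}f)$ with $|I_1|\le m$ and $|I_2|\le m-1$.

Estimate $h$ by Lemma 4.2 and $(S_{m-1})$, and apply Lemma 4.3 with the resulting exponent $\alpha'\le\alpha$. We obtain $\beta_+>\gamma$ and $n$ such that
$$Y(r)=1+\sum_{|I|\le m}\|(p^0)^{-n}\partial^If\|_{\alpha_*,\beta_+;r}$$
satisfies, for $r_0/2\le r'<r\le r_1$,
$$Y(r')\le C(r-r')^{-n}\Big(1+\sum_{|I|\le m}\|(p^0)^n\partial^If\|_{\alpha,\beta_-;r}\Big).\tag{4.4}$$

Let $\beta<\beta_+$ be positive and non-integer. On $\Omega_r\times B_1(p_0)$, we have for some $\varepsilon>0$ the interpolation inequalities
$$\|f\|_{C^{m+\alpha}}\le C\|f\|_\infty^\varepsilon\|f\|_{C^{m+\alpha_*}}^{1-\varepsilon},\qquad\|\partial^If\|_{C_p^\beta}\le C\|\partial^If\|_\infty^{1-\beta/\beta_+}\|\partial^If\|_{C_p^{\beta_+}}^{\beta/\beta_+}.$$
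By (3.1), the factor $\|f\|_\infty$ absorbs every power of the energy of $p_0$. Hence there is $\vartheta=\vartheta(\beta)<1$ such that
$$\sum_{|I|\le m}\|(p^0)^k\partial^If\|_{\alpha,\beta;r}\le C_kY(r)^\vartheta\qquad\text{for all }k.\tag{4.5}$$

Insert (4.5) with $\beta=\beta_-$ into (4.4), and use Young's inequality. With $n'=n/(1-\vartheta)$,
$$Y(r')\le\tfrac12Y(r)+C(r-r')^{-n'}.$$
The quantity $Y(r_1)$ is finite by the definition of a solution. Iterate along the radii $r_1-\lambda^i(r_1-r')$, where $\lambda<1$ and $\lambda^{n'}>\frac12$. This gives $Y(r')\le C(r_1-r')^{-n'}$. Now (4.5), with $\beta=\beta_m\in(\gamma,\beta_+)$, proves $(S_m)$. This completes the proof of Proposition 4.1. ∎

*Proof of Theorem 1.1.* In case (a), Proposition 2.1 gives (3.1) on $\Omega_{3r/4}$. In cases (b) and (c), it gives (3.1) on $(T,x_0)+\Omega_r\subset\mathcal T$, with constants independent of $T$. Proposition 4.1 then gives (1.6). ∎

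## Appendix A. Derivation of the representations

### A.1. Proof of Lemma 1.3

This is the reduction of [15, Appendix A], written for a general integrand. Evaluating the delta function in the center-of-momentum frame of $p$ and $q$ shows that
$$d\nu=2s\,\sigma(g,\theta)\,\delta^{(4)}(\mathbf p+\mathbf q-\mathbf p'-\mathbf q')\,d\mu(q)\,d\mu(p')\,d\mu(q').\tag{A.1}$$

We now fix $p$ and $q'$ instead. Put $\tilde g=g(p,q')$ and $\tilde s=\tilde g^2+4$, and choose a frame in which
$$\mathbf p=\tfrac12(\sqrt{\tilde s},0,0,-\tilde g),\qquad\mathbf q'=\tfrac12(\sqrt{\tilde s},0,0,\tilde g).$$
The spatial delta function sets $q=p'+(0,0,\tilde g)$. The remaining one equals $(p'^0/\tilde g)\,\delta(p_3'+\tilde g/2)$. What is left is the measure $dp_1'\,dp_2'/(\tilde g\,p'^0)$ on the plane $p_3'=-\tilde g/2$.

This plane is parametrized by $p'=P(p,q',z,\mathbf e)$, with $p'^0=\sqrt{\tilde s}/2+z^2/\sqrt{\tilde s}$. Hence
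$$\iint\delta^{(4)}(\mathbf p+\mathbf q-\mathbf p'-\mathbf q')F(p')\,d\mu(q)\,d\mu(p')=\frac2{\tilde g\sqrt{\tilde s}}\int_0^\infty\!\!\int F\big(P(p,q',z,\mathbf e)\big)\,d\mathbf e\,z\,dz.\tag{A.2}$$

The sum $\mathbf q-\mathbf p=(\mathbf p'-\mathbf p)+(\mathbf q'-\mathbf p)$ is orthogonal, so $G=g(p,q)$ satisfies $G^2=z^2+\tilde g^2$. By (1.2), $z=G\sin\frac\theta2$. It follows that
$$z=\tilde g\tan\tfrac\theta2,\qquad G=\tilde g/\cos\tfrac\theta2,\qquad4z\,dz=\tilde g^2(G/\tilde g)^4\sin\theta\,d\theta.$$
Insert these into (A.1) and (A.2), and rename $q'$ as $q$. For $F\ge0$ we find
$$\int F(p',q',\theta)\,d\nu=\int J\,F(p^*,q,\theta)\,d\nu.\tag{A.3}$$
Applying (A.3) on $\theta>\varepsilon$ and letting $\varepsilon\to0$ proves (1.8).

Define
$$K_f(p,p')=\iint2s\sigma\,\delta^{(4)}(\mathbf p+\mathbf q-\mathbf p'-\mathbf q')\,f(q')\,d\mu(q)\,d\mu(q').$$
The first line of (1.9) is (A.3). The second follows from (A.1), because the transition rate is invariant under $(p,q)\leftrightarrow(p',q')$.

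Finally, use (A.2) with the roles of $p'$ and $q'$ exchanged. With $z=g(p,p_1)$, $G^2=y^2+z^2$ and $\tan\frac\theta2=z/y$, we get
$$K_f(p,p_1)=\frac4{z\sqrt{z^2+4}}\int_z^\infty\!\!\int(G^2+4)\,G^\rho\sigma_0(\theta)\,f\big(P(p,p_1,y,\mathbf e)\big)\,d\mathbf e\,y\,dy.$$
The lower limit expresses $\theta\le\pi/2$. In this range $G\approx y$ and $\sigma_0(\theta)\approx(y/z)^{2+\gamma}$, which proves (1.10). ∎

### A.2. Proofs of the pointwise estimates

*Proof of Lemma 1.4.* The hyperbolic metric is $|w|_p$, and $|w|_p\ge|w|/p^0$. So $\log p^0$ and $\hat p$ are $1$-Lipschitz for $d$. We also have
$$s=2+2\cosh d=2(1+p^0q^0-p\cdot q),\qquad|p-q|^2=g^2+(p^0-q^0)^2.$$
These facts give all of (1.11) except its last inequality.

Expand $(1,0,0,0)$ in an orthonormal basis containing $(\mathbf p+\mathbf q)/\sqrt s$, $(\mathbf p-\mathbf q)/g$ and $\mathbf e$. This gives
$$1+\frac{(p^0-q^0)^2}{g^2}+(e^0)^2\le\frac{(p^0+q^0)^2}s.$$
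Dropping $(e^0)^2$ yields $|p-q|\le g(p^0+q^0)/2\le g\,p^0q^0$. Using $g^2\le s$ instead yields $s(e^0)^2\le4p^0q^0$. Finally, $|e|^2=1+(e^0)^2\le1+4(q^0)^2$. ∎

*Proof of Lemma 1.5.* The inequality $f\log(1/f)\le p^0f+\exp(-p^0)$ bounds $\int f\log_+f\,dp$. The mass of $f$ on $\{q^0>R\}$, on $\{f>F\}$ and on $\{q^0\le R,\ f<\delta\}$ is at most $M/R$, $C/\log F$ and $C\delta R^3$, respectively. Choose $R$ and $F$ large and then $\delta$ small. We obtain $F|\mathcal A|\ge1/(2M)$, and so $\mu(\mathcal A)\ge\delta$ for small $\delta$.

If $w$ is a unit vector orthogonal to $\hat p-\hat q$, then $(w\cdot\hat p,w)/|w|_p$ belongs to $\mathbb S(p,q)$, and $|w|_p\le1$. Therefore
$$\max_{\mathbf e}e\cdot\xi\ge\frac{|\xi\times(\hat p-\hat q)|}{|\hat p-\hat q|}\ge\tfrac12\operatorname{dist}(\hat q,\hat p+\mathbb R\xi).$$

The points $q$ with $q^0\le R$ for which this distance is below $\varepsilon$ have measure at most $C_R\varepsilon^2$. Choose $\varepsilon$ so that this is at most $\delta/2$. For the other points of $\mathcal A$ we have $g\ge\varepsilon$. Since $e\cdot\xi$ is linear in $\mathbf e$, it is at least $\varepsilon/4$ on one third of the circle. This bounds the measure of $\mathcal G(p,\xi)$ from below. The last assertions follow from Lemma 1.4. ∎

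*Proof of Lemma 1.6.* Use polar coordinates $\mathbf q=\cosh d\,\mathbf p+\sinh d\,\boldsymbol\omega$ about $p$. Then $\mathbb S(p,q)$ is the great circle orthogonal to $\boldsymbol\omega$, and the measure $d\boldsymbol\omega\,d\mathbf e$ is symmetric in its two variables. Exchanging them turns $d\mu(q)\,d\mathbf e$ into $\sinh d\;dS(q)\,d\mathbf e$, with $q\in H_{\mathbf e}$ and $\mathbf e$ on the unit tangent sphere at $p$. Now use
$$\sinh d=\tfrac12g\sqrt s,\qquad z=\tfrac12g\theta,\qquad w=ze,\qquad z^2dz\,d\mathbf e=dw/p^0.$$
This gives (1.14).

The projection of $(1,0,0,0)$ onto $\mathbf n^\perp$ has Lorentz square $-|n|^2$. On $H_{\mathbf n}$ we thus have $q^0=|n|\cosh\varrho$, where $\varrho$ is the distance to a fixed point. Consequently,
$$\int_{H_{\mathbf n}}(q^0)^{-5}dS=\frac\pi2|n|^{-5}.\tag{A.4}$$
By (1.5) and (1.11),
$$f(q)\,g^{2+\gamma+\rho}s\le C(p^0)^{2+\kappa}(q^0)^{-5}.\tag{A.5}$$
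Since $|n|=|w|/|w|_p\ge1$ and $3+\gamma<5$, the bound for $K_f^\flat$ follows.

For $K_f$, let $z=g(p,p_1)\le1$, $s_1=z^2+4$ and $\mathbf n=(\mathbf p_1-\mathbf p)/z$. With $\lambda=y/\sqrt{s_1}$, formula (1.7) reads
$$\mathbf P(p,p_1,y,\mathbf e)=-\frac z2\mathbf n+\frac{\sqrt{s_1}}2\tilde{\mathbf q},\qquad\tilde{\mathbf q}=(1+2\lambda^2)\frac{\mathbf p+\mathbf p_1}{\sqrt{s_1}}+2\lambda\sqrt{1+\lambda^2}\,\mathbf e.$$
Here $\tilde q$ ranges over $H_{\mathbf n}$, with $dS=4y\,dy\,d\mathbf e/s_1$. Moreover, $\cosh d(P,\tilde q)=\sqrt{s_1}/2\le2$, so $P^0\approx\tilde q^0$. By (1.10), (A.4) and (A.5),
$$K_f(p,p_1)\le C(p^0)^{2+\kappa}z^{-3-\gamma}|n|^{-5}.$$
Since $z|n|=|p-p_1|$, this proves (1.15). ∎

## References

[1] R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000).

[2] S. Cameron, S. Snelson, *Velocity decay estimates for Boltzmann equation with hard potentials*, Nonlinearity 33 (2020).

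[3] J. Chaker, L. Silvestre, *Coercivity estimates for integro-differential operators*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1904.13014.

[4] J. Chapman, J. W. Jang, R. M. Strain, *On the determinant problem for the relativistic Boltzmann equation*, Comm. Math. Phys. 384 (2021).

[5] M. Dudyński, M. L. Ekiel-Jeżewska, *Global existence proof for relativistic Boltzmann equation*, J. Stat. Phys. 66 (1992).

[6] D. Fajman, J. Joudioux, J. Smulevici, *A vector field method for relativistic transport equations with applications*, Anal. PDE 10 (2017).

[7] X. Fernández-Real, X. Ros-Oton, M. Weidner, *Regularity for the Boltzmann equation conditional to pressure and moment bounds*, arXiv:2408.03067.

[8] R. T. Glassey, W. A. Strauss, *Asymptotic stability of the relativistic Maxwellian*, Publ. Res. Inst. Math. Sci. 29 (1993).

[9] W. Golding, C. Henderson, L. Silvestre, *Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations*, arXiv:2605.20426.

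[10] C. Henderson, S. Snelson, A. Tarfulea, M. Tasković, *Global regularity and decay estimates for the relativistic Landau equation*, arXiv:2505.12017.

[11] C. Imbert, C. Mouhot, L. Silvestre, *Decay estimates for large velocities in the Boltzmann equation without cutoff*, J. Éc. polytech. Math. 7 (2020).

[12] C. Imbert, L. Silvestre, *The weak Harnack inequality for the Boltzmann equation without cut-off*, J. Eur. Math. Soc. 22 (2020); arXiv:1608.07571.

[13] C. Imbert, L. Silvestre, *The Schauder estimate for kinetic integral equations*, Anal. PDE 14 (2021); arXiv:1812.11870.

[14] C. Imbert, L. Silvestre, *Global regularity estimates for the Boltzmann equation without cut-off*, J. Amer. Math. Soc. 35 (2022).

[15] J. W. Jang, R. M. Strain, *Frequency multiplier estimates for the linearized relativistic Boltzmann operator without angular cutoff*, arXiv:2102.08846.

[16] J. W. Jang, R. M. Strain, *Asymptotic stability of the relativistic Boltzmann equation without angular cut-off*, Ann. PDE 8 (2022).

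[17] J. W. Jang, R. M. Strain, S.-B. Yun, *Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation*, Arch. Ration. Mech. Anal. 241 (2021).

[18] L. Silvestre, *A new regularization mechanism for the Boltzmann equation without cut-off*, Comm. Math. Phys. 348 (2016).
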